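# Two-Message Distributed Proofs of Graph Symmetry and Asymmetry with Logarithmic Size

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two-message distributed Arthur–Merlin (dAM) proofs. In such a proof the nodes of a network send random bits to an untrusted prover, receive one certificate each, and check the certificates with their neighbors.

We first consider *Symmetry*, the claim that the $n$-node network has a nontrivial automorphism. Kol, Oshman and Saxena (PODC 2018) gave a three-message proof with $O(\log n)$ bits per node, but their two-message proof uses $O(n\log n)$ bits. We give a two-message proof with $O(\log n)$ bits, perfect completeness and polynomially small soundness error.

We then consider *Asymmetry*, for which Naor, Parter and Yogev (SODA 2020) obtained $O(\log n)$ bits using four messages. We obtain the same size with two. Both of our bounds hold on all connected networks and are tight up to a constant factor.

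We also give two-message proofs of size $O(\log n+\log A)$ for isomorphism and non-isomorphism of two connected communication graphs with at most $A$ automorphisms each.

## 1 Introduction

Problems about graph isomorphism are the standard examples of the power of interactive proofs. A single public random challenge suffices to prove that two graphs are not isomorphic, or that a graph has no nontrivial automorphism [GMW91, GS86]. More generally, any constant number of messages can be reduced to two at polynomial cost [BM88].

Kol, Oshman and Saxena [KOS18] introduced interactive proofs in which the verifier is a network. The network is a connected graph $G$ on $V=[n]$, where $n\ge2$. Each node knows $n$, its identifier, the identifiers of its neighbors, and its local input. A protocol in $\mathsf{dAM}[b]$ has three stages.

1. Each node sends at most $b$ random bits to the prover.
2. The prover, who sees the whole instance and all these bits, gives each node a certificate of at most $b$ bits.
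3. Neighbors exchange their certificates, and each node accepts or rejects.

On a yes-instance, some prover must make all nodes accept with probability at least $2/3$. On a no-instance, no prover may do so with probability above $1/3$. The cost is the *proof size* $b$, and local computation is unrestricted. The classes $\mathsf{dMAM}$ and $\mathsf{dAMAM}$ allow three and four messages, respectively.

The benchmark problem in this model is Sym, which asks whether $G$ has a nontrivial automorphism. Its complement is denoted Asym. Without interaction, Sym requires $\Theta(n^2)$ bits, which is as hard as a graph property can be [GS16]. Kol, Oshman and Saxena showed that it lies in $\mathsf{dMAM}[O(\log n)]$. For two messages they obtained an upper bound of $O(n\log n)$ and a lower bound of $\Omega(\log\log n)$.

Crescenzi, Fraigniaud and Paz [CFP19] later gave a general reduction from three or four messages to two that loses a factor of about $n$. They noted that this loss agrees with the known bounds for Sym. To our knowledge, no two-message proof of size $o(n)$ was known for either Sym or Asym. This raises the question of whether the extra messages are needed for these problems.

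### 1.1 Our Results

We show that they are not. The two-message complexity of both problems is $\Theta(\log n)$.

| Problem | Previous, two messages | Previous, more messages | This paper, two messages |
|---|---|---|---|
| Sym | $O(n\log n)$ [KOS18] | $O(\log n)$, three [KOS18] | $\Theta(\log n)$ |
| Asym | $O(n\log^2 n)$ [NPY20, CFP19] | $O(\log n)$, four [NPY20] | $\Theta(\log n)$ |

**Protocols for Symmetry and Asymmetry.** We prove that Sym and Asym are in $\mathsf{dAM}[O(\log n)]$ (Theorems 2 and 3). Neither result makes any assumption on the degrees, the diameter or the automorphism group of the network. Only one node tosses coins.

**Protocols for Isomorphism and Non-Isomorphism.** Here the input consists of two connected spanning subgraphs $H_1,H_2$ of the network, and each node knows its incident edges in both. Suppose that each has at most $A$ automorphisms. Then both $H_1\cong H_2$ and $H_1\not\cong H_2$ have two-message proofs of size $O(\log n+\log A)$ (Theorems 1 and 3). The bound on the number of automorphisms is used only for completeness.

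**A Matching Lower Bound.** Both Sym and Asym require $\Omega(\log n)$ bits, even on trees (Theorem 4). For Sym, a bound of this order was announced by the authors of [KOS18], as reported in [NPY20, footnote 1]. It was proved in [MRR20] for protocols whose only randomness is a short shared string. We include a short proof that covers both problems and arbitrary randomness. Our main contribution is the upper bounds.

### 1.2 A High-Level Description of the Protocols

#### 1.2.1 The Protocol of Kol–Oshman–Saxena

The prover supplies a nontrivial permutation $\pi$, and the network compares fingerprints of $G$ and $\pi(G)$, summed along a spanning tree. If $\pi$ is fixed before the fingerprint function is drawn, then $O(\log n)$ bits suffice. This is the three-message protocol.

With two messages, the prover sees the function first and can search for a permutation that causes a collision. Soundness then requires a union bound over $n!$ candidates, and so the fingerprints have $\Theta(n\log n)$ bits. Levi and Medina [LM20] use the same combination of fingerprints and a union bound over relabelings to decide isomorphism to a known graph in the CONGEST model. Our soundness proof also has this form.

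#### 1.2.2 Our Protocol

We use part of the challenge to reduce the number of candidates to $\mathrm{poly}(n)$. The prover assigns each node a label from $[q^2]$, where $q=\mathrm{poly}(n)$. The labels determine a spanning tree. Each node applies a common random test to its labeled neighborhood, and a node of degree $d$ in the tree passes with probability $q^{-d}$. There are $q^{2n}$ labelings and the tree degrees sum to $2n-2$, so at most $q^2$ labelings are expected to pass everywhere. Short fingerprints separate all of them.

The tests ignore identifiers. Hence isomorphic graphs have the same surviving labeled copies, and the prover can present the same copy in both graphs.

The difficulty is to show that any labeling survives. The tests are local, so labelings that agree on a large part of the graph are strongly correlated. For example, suppose that every node passed with the same probability $q^{-2}$, and that a cut node had many branches. Each branch could then fail with constant probability, and almost surely nothing would survive. Weighting by tree degrees leaves slack in every branch and makes the cut node pay for it.

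We prove that this works on every graph with few automorphisms by a second moment argument. The main point is that, up to an automorphism, a neighborhood-preserving map on a set of nodes is determined by its values on the boundary of that set. For Sym, a graph with many automorphisms is handled by letting the prover fix an initial segment of the identifiers, which costs only $O(\log n)$ bits.

The same argument shows that the number of survivors is close to $q^2$. Asymmetry and non-isomorphism then become lower bounds on the sizes of small sets, and these can be tested using the same challenge.

### 1.3 Related Work

**Local Certification.** Proof labeling schemes and locally checkable proofs were introduced in [KKP10, GS16], and we use their standard spanning-tree certificates. The quadratic lower bound for Sym persists if the nodes toss coins only after the certificates are fixed [FMO+19]. Jauregui and Miyamoto [JM26] recently obtained non-interactive quantum certificates of $\tilde O(n^{5/3})$ qubits.

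**Distributed Interactive Proofs.** Naor, Parter and Yogev [NPY20] gave four-message proofs of size $O(\log n)$ for Asym and for non-isomorphism of two communication graphs, with no restriction on automorphisms. Their analysis is the closest to ours. They hash each row of a relabeled adjacency matrix separately, and bound collisions by counting isomorphic copies that differ in few rows. Their local hash compresses the copies without collisions, and a global hash is then verified using two further messages. In our protocol the local tests themselves discard almost all copies.

**Centralized Techniques.** Thinning a set of witnesses by random constraints goes back to Valiant and Vazirani [VV86]. We use the set-size test of Goldwasser and Sipser [GS86], together with the usual device of counting pairs of a copy and an automorphism. We also use Newman's method for saving random bits [New91], and the classical stabilizer-chain reduction from automorphism to isomorphism of rigid graphs (see [KST93]).

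## 2 The Protocol for Isomorphism of Graphs with Few Automorphisms

This section contains the construction on which all our upper bounds rest. We give the definitions, then the protocol and its analysis assuming unlimited common randomness, and finally its implementation in the dAM model.

A *colored graph* is a connected graph $H$ on $V$ with a coloring $c:V\to\{0,\dots,n\}$. Isomorphisms and automorphisms must preserve colors. There are at most $2^{2n^2}$ colored graphs. When a colored graph is part of the input, each node knows its own color.

**Theorem 1.** *Let $A\ge1$ be an integer and let $\delta\in(0,1/3]$. There is a dAM protocol of size $O(\log(nA/\delta))$ whose input is a pair of colored connected spanning subgraphs $H_1,H_2$ of the network, with the following guarantees.*

1. *If $H_1\cong H_2$ and $|\mathrm{Aut}(H_1)|\le A$, then some prover is accepted with probability $1$.*
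2. *If $H_1\not\cong H_2$, then every prover is accepted with probability at most $\delta$.*

*The challenge is a uniform string, drawn by node $1$, whose length depends only on $n$ and $\delta$.*

### 2.1 Definitions and Notation

Set
$$q=100\,n^3A,\qquad U=q^2 .$$
Let $H$ be a colored graph, and let $N(v)$ denote the set of neighbors of $v$ in $H$.

**Definition 1 (proper labeling).** A labeling $x:V\to[U]$ is *proper* if its smallest value occurs at exactly one node, and the neighbors of each node have pairwise distinct labels.

Every injective labeling is proper. We work with the weaker condition because it is easy to certify.

**Definition 2 (tree and positions).** A proper labeling $x$ determines an ordered spanning tree $T_x$. Its root $r$ is the node with the smallest label. The parent of $v\ne r$ is the neighbor with the smallest label among those that are closer to $r$ than $v$ is. Children are ordered by their labels. We write $\deg_x(v)$ for the degree of $v$ in $T_x$, and $\mathrm{pos}_x(v)\in[n]$ for its position in the preorder traversal.

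**Definition 3 (view and record).** The *view* of $v$ under a proper labeling $x$ is
$$\mathrm{view}_x(v)=\Big(c(v),\ x(v),\ \mathrm{pos}_x(v),\ \deg_x(v),\ \{(x(u),\mathrm{pos}_x(u)):u\in N(v)\}\Big).$$
The *record* of $x$ is the set $R(H,x)=\{\mathrm{view}_x(v):v\in V\}$. Let $\mathcal W$ be the finite set of all views that can occur for the given $n$ and $U$.

Since positions are distinct, a record always consists of $n$ distinct views, even when labels repeat.

**Observation 4.** *Let $x$ and $x'$ be proper labelings of $H$ and $H'$. Then $R(H,x)=R(H',x')$ if and only if $x=x'\circ\sigma$ for an isomorphism $\sigma:H\to H'$. In that case $\mathrm{view}_x(v)=\mathrm{view}_{x'}(\sigma(v))$ for all $v$, so $\sigma$ is unique.*

*Proof.* Definitions 1–3 refer to edges, colors and labels, and never to identifiers. Hence an isomorphism that preserves labels also preserves views. Conversely, suppose that the records are equal, and map each node of $H$ to the node of $H'$ with the same position. Matched nodes have equal views. A view lists the color, the label and the positions of all neighbors, so this map is a label-preserving isomorphism. ∎

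In particular, $\mathrm{Aut}(H)$ acts freely on the proper labelings of $H$, and two labelings are in the same orbit exactly when their records are equal.

**Definition 5 (filter).** A *random filter* is a set $F\subseteq\mathcal W$ that contains each view independently with probability $q^{-d}$, where $d$ is the tree degree listed in the view. A labeling $x$ of $H$ *passes* $F$ if it is proper and $R(H,x)\subseteq F$.

**Definition 6 (fingerprint).** For an integer $P$, let $f:\mathcal W\cup\mathcal W^2\to\mathbb Z_P$ be a uniformly random function. The *fingerprint* of a set $R$ of views, or of pairs of views, is $f(R)=\sum_{w\in R}f(w)$.

Two distinct sets have the same fingerprint with probability exactly $1/P$. Pairs of views are needed only in Section 4.

### 2.2 Protocol Description

Set $m=n^2$, $L=\lceil16mU/\delta\rceil$ and $P=\lceil4L^2/\delta\rceil$. Call a sequence of filters $F_1,\dots,F_m$ *covering* if every colored graph with at most $A$ automorphisms has a labeling that passes one of them.

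> **Protocol 1: Isomorphism of $H_1$ and $H_2$.**
>
> 1. The common randomness consists of $m$ independent random filters, conditioned on being covering, and an independent fingerprint function $f$ into $\mathbb Z_P$.
> 2. The prover names $j\in[m]$ and supplies labelings $x_1$ of $H_1$ and $x_2$ of $H_2$.
> 3. The network accepts if both labelings pass $F_j$ and $f(R(H_1,x_1))=f(R(H_2,x_2))$.

### 2.3 Correctness of the Protocol

We start with two combinatorial claims. Fix a colored graph $H$ and a nonempty set $J\subsetneq V$. Let $S$ be the *boundary* of $J$, that is, the set of nodes outside $J$ that have a neighbor in $J$. Let $s=|S|$, and let $k$ be the number of connected components of $H[J]$. Then $k\ge1$, and $s\ge1$ because $H$ is connected.

A *$J$-embedding* is an injective map $\sigma:J\cup S\to V$ such that
$$c(\sigma(v))=c(v)\quad\text{and}\quad\sigma(N(v))=N(\sigma(v))\qquad\text{for every }v\in J.$$

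**Claim 7.** *There are at most $|\mathrm{Aut}(H)|\cdot n^s$ $J$-embeddings.*

*Proof.* There are at most $n^s$ choices for the restriction to $S$. It therefore suffices to show that if two $J$-embeddings $\sigma_0,\sigma$ agree on $S$, then $\sigma=\alpha\circ\sigma_0$ for some automorphism $\alpha$.

Let $S'=\sigma_0(S)=\sigma(S)$, and let $C$ be a component of $H[J]$. The set $\sigma(C)$ is connected and disjoint from $S'$, and all its neighbors lie in $\sigma(C)\cup S'$. Hence it is a component of $H-S'$. The same holds for $\sigma_0(C)$.

Call a bijection between two components of $H-S'$ *good* if it is a color-preserving isomorphism between them and every node has the same neighbors in $S'$ as its image. The existence of a good bijection is an equivalence relation on the components.

For $v\in C$ and $u\in C\cup S$, injectivity and the identity $\sigma(N(v))=N(\sigma(v))$ show that $u,v$ are adjacent if and only if $\sigma(u),\sigma(v)$ are. The same is true for $\sigma_0$. Thus $\sigma\circ\sigma_0^{-1}$ is a good bijection from $\sigma_0(C)$ to $\sigma(C)$.

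As $C$ varies, the assignment $\sigma_0(C)\mapsto\sigma(C)$ is a partial injection within each equivalence class. Extend it to a permutation of each class, choose good bijections for the added pairs, and fix $S'$ pointwise. There are no edges between distinct components, so the resulting map $\alpha$ is an automorphism of $H$. By construction $\sigma=\alpha\circ\sigma_0$. ∎

**Claim 8.** *Every spanning tree $T$ of $H$ satisfies*
$$\sum_{v\notin J}\deg_T(v)\ \ge\ 2(n-|J|)-s+k-1 .$$

*Proof.* The tree edges with both ends in $J$ form a forest in $H[J]$, so there are at most $|J|-k$ of them. The tree edges with at least one end in $J$ form a forest on $J\cup S$, so there are at most $|J|+s-1$ of them. The sum of the two counts is $\sum_{v\in J}\deg_T(v)$. Subtracting from the total degree $2n-2$ gives the claim. ∎

The next lemma is the main step.

**Lemma 9.** *Let $H$ be a colored graph, and let $Y$ be the number of labelings of $H$ that pass a random filter.*

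1. *$\mathbb E[Y]\le U$.*
2. *If $|\mathrm{Aut}(H)|\le A$, then $\Pr[Y\ge0.9U]\ge0.99$.*

*Proof.* A proper labeling has $n$ distinct views, whose tree degrees sum to $2n-2$. It therefore passes with probability exactly $q^{-(2n-2)}=U^{1-n}$. There are at most $U^n$ proper labelings, which proves Item 1.

For Item 2, let $X\le Y$ count the *injective* labelings that pass, and put $\mu=\mathbb E[X]$. At most an $n^2/(2U)$ fraction of all labelings are not injective. Hence
$$0.95\,U\le U-n^2/2\le\mu\le U .$$

Fix an injective labeling $x$ and condition on the event that it passes. For an injective labeling $y$, define
$$J(y)=\{v\in V:\mathrm{view}_y(v)\in R(H,x)\}.$$
The views of $y$ at nodes outside $J(y)$ are distinct, and the conditioning does not affect them. Thus
$$\Pr[y\text{ passes}\mid x\text{ passes}]=\prod_{v\notin J(y)}q^{-\deg_y(v)}.\tag{1}$$
We sum (1) over $y$, according to the value of $J=J(y)$.

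**The first case is $J=\emptyset$.** Here (1) equals $U^{1-n}$, so these labelings contribute at most $\mu$.

**The second case is $J=V$.** Here $R(H,y)=R(H,x)$. By Observation 4 there are at most $A$ such labelings, so they contribute at most $A$.

**The third case is $\emptyset\ne J\ne V$.** Fix such a set $J$, with $S$, $s$ and $k$ as above, and suppose that $J(y)=J$. For each $v\in J$ there is a node $v'$ with $\mathrm{view}_y(v)=\mathrm{view}_x(v')$. Then $c(v)=c(v')$, $y(v)=x(v')$ and $y(N(v))=x(N(v'))$. It follows that $x^{-1}\circ y$ is defined on $J\cup S$ and is a $J$-embedding.

This embedding determines $y$ on $J\cup S$. By Claim 7, the number of labelings with $J(y)=J$ is therefore at most
$$A\,n^s\,q^{2(n-|J|-s)}.$$
By Claim 8, applied to $T_y$, each of them has conditional probability at most $q^{-2(n-|J|)+s-k+1}$. So the set $J$ contributes at most $A\,n^s q^{1-s-k}$.

The set $J$ is a union of $k$ components of $H-S$. It is determined by $S$ and one node from each of these components, so at most $n^{s+k}$ sets have parameters $s$ and $k$. The total contribution of this case is at most
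$$Aq\sum_{s\ge1}\Big(\frac{n^2}{q}\Big)^{s}\sum_{k\ge1}\Big(\frac nq\Big)^{k}\ \le\ Aq\cdot\frac{2n^2}{q}\cdot\frac{2n}{q}\ =\ \frac{4An^3}{q}\ \le\ A .$$

Together, the three cases give $\mathbb E[X\mid x\text{ passes}]\le\mu+2A$ for every injective $x$. Therefore $\mathbb E[X^2]\le\mu(\mu+2A)$ and $\mathrm{Var}(X)\le2AU$. By Chebyshev's inequality,
$$\Pr[X<0.9U]\le\frac{2AU}{(0.05U)^2}=\frac{800A}{U}\le0.01 .\qquad∎$$

**Corollary 10.** *A sequence of $m=n^2$ independent random filters is covering with probability at least $1/2$.*

*Proof.* By Lemma 9 and a union bound over colored graphs, the failure probability is at most $2^{2n^2}\cdot100^{-n^2}\le1/2$. ∎

**Lemma 11.** *If $H_1\cong H_2$ and $|\mathrm{Aut}(H_1)|\le A$, then the prover can always make Protocol 1 accept.*

*Proof.* The filters are covering, so some labeling $x_1$ of $H_1$ passes some $F_j$. Let $\sigma:H_2\to H_1$ be an isomorphism and put $x_2=x_1\circ\sigma$. This labeling is proper, and by Observation 4 it has the same record as $x_1$. Hence it passes $F_j$ and has the same fingerprint. ∎

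**Lemma 12.** *If $H_1\not\cong H_2$, then Protocol 1 has an accepted response with probability at most $\delta/2$.*

*Proof.* Let $Z$ count the triples $(i,j,x)$ such that $x$ is a labeling of $H_i$ that passes $F_j$. For independent filters, Lemma 9 gives $\mathbb E[Z]\le2mU$. By Corollary 10, conditioning on being covering at most doubles this bound. Markov's inequality gives $\Pr[Z>L]\le\delta/4$.

Fix filters with $Z\le L$. The prover has at most $L^2$ responses in which both labelings pass. By Observation 4, the two records differ in each such response. Since $f$ is independent of the filters, the probability that one of these responses has equal fingerprints is at most $L^2/P\le\delta/4$. ∎

### 2.4 Details of the Distributed Implementation

Two tasks remain: certifying Step 3, and replacing the common randomness of Step 1 by a short challenge.

The prover *announces* a value by including it in every certificate. Each node checks that its neighbors hold the same value. Since the network is connected, all nodes then hold the same value.

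**Step 3: Certifying a labeling and its fingerprint.** To present a labeling $x$ of $H$, the prover announces a node $r\in V$ and a label $\ell$. It gives each node $v$ its label $x(v)$, a distance $d(v)\in\{0,\dots,n-1\}$, a parent if $v\neq r$, a size $z(v)\in[n]$ and a position $p(v)\in[n]$. The children of $v$ are the neighbors that name $v$ as their parent. With all neighborhoods taken in $H$, node $v$ checks the following.

1. Its neighbors have distinct labels.
2. If $v=r$, then $x(v)=\ell$, $d(v)=0$ and $p(v)=1$.
3. If $v\ne r$, then $x(v)>\ell$ and $d(v)=1+\min_{u\in N(v)}d(u)$. Its parent has the smallest label among the neighbors that attain this minimum.
4. If its children in label order are $u_1,\dots,u_h$, then $z(v)=1+\sum_i z(u_i)$, and $p(u_i)=p(v)+1+\sum_{i'<i}z(u_{i'})$ for every $i$.

Checks 1–3 force $x$ to be proper with root $r$. They also force $d$ to be the distance from $r$. Indeed, following parents from $v$ reaches $r$ in $d(v)$ steps, and $d$ grows by at most one along any edge. The parents therefore describe $T_x$. Check 4 forces the sizes by induction from the leaves, and then forces $p=\mathrm{pos}_x$ by induction from the root. Conversely, for a proper labeling the true values satisfy all the checks.

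Each node now knows its view and checks that it belongs to the filter. To certify the fingerprint, the prover announces it and gives each node the sum of $f$ over the views in its subtree. Each node checks its sum against its own term and the sums of its children, and the root checks the announced value. Given two certified labelings of the same graph, a sum over pairs of views is certified in the same way.

All the checks take place in one exchange between neighbors. They use $O(\log n+\log U+\log P)$ bits per node.

**Step 1: Shortening the challenge.** We use Newman's argument [New91] and relay the resulting seed through the prover, as in [KOS18, CFP19].

**Lemma 13.** *Consider a protocol in which the prover and all nodes see a common random object $\rho$, drawn from a finite distribution that does not depend on the instance, and the prover then sends $b$-bit certificates. Suppose that there are $2^{O(n^2)}$ instances. Let $p(I)$ be the probability that instance $I$ has an accepted response.*

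*For every $\eta\in(0,1/2)$ there is a dAM protocol of size $b+O(\log(n/\eta))$ whose optimal acceptance probability is within $\eta$ of $p(I)$ for every $I$, and equals $1$ whenever $p(I)=1$. Only node $1$ tosses coins.*

*Proof.* Draw independent samples $\rho_1,\dots,\rho_M$, where $M=\Theta(n^2/\eta^2)$ is a sufficiently large power of two. By Hoeffding's inequality (Appendix A) and a union bound, the following holds with positive probability: for every $I$, the fraction of samples for which $I$ has an accepted response is within $\eta$ of $p(I)$. If $p(I)=1$, this fraction is $1$, because the samples lie in the support of $\rho$.

Fix the lexicographically first such list. It does not depend on the instance, so every node can find it by exhaustive search. Node $1$ sends a uniform index $i\in[M]$. The prover announces $i$, node $1$ checks that it is the index it sent, and the nodes run the original verification with $\rho_i$. ∎

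*Proof of Theorem 1.* In Protocol 1, both $\log U$ and $\log P$ are $O(\log(nA/\delta))$. Implement Step 3 as above, apply Lemma 13 with $\eta=\delta/2$, and use Lemmas 11 and 12. ∎

## 3 The Protocol for Symmetry

Theorem 1 applies to Sym with no assumption on the automorphism group, because a coloring with a short description can remove all the automorphisms.

**Theorem 2.** *For every constant $\gamma\ge2$, Sym has a dAM protocol of size $O(\log n)$ with perfect completeness and soundness error at most $n^{-\gamma}$.*

*Proof.* For $1\le t\le u\le n$, let $G_{t,u}$ be the network with the following coloring. Every node $v<t$ has color $v$, node $u$ has color $t$, and all other nodes have color $0$. Each node can compute its color from $t$ and $u$. The isomorphisms from $G_{t,t}$ to $G_{t,u}$ are exactly the automorphisms of $G$ that fix $1,\dots,t-1$ and send $t$ to $u$.

Node $1$ sends the challenge of Theorem 1 for $A=1$ and $\delta=n^{-\gamma-2}$. The prover announces a pair $t<u$ and answers the challenge for the input $(G_{t,t},G_{t,u})$. The proof size is $O(\log n)$.

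Suppose that $G$ has a nontrivial automorphism. Choose one, $\sigma$, whose smallest moved node $t$ is as large as possible, and let $u=\sigma(t)>t$. Then $G_{t,t}\cong G_{t,u}$. An automorphism of $G_{t,t}$ fixes $1,\dots,t$, so it is trivial by the choice of $t$. By Theorem 1, the prover succeeds on every challenge.

Suppose that $G$ has no nontrivial automorphism. Then $G_{t,t}\not\cong G_{t,u}$ for all $t<u$. For each fixed pair, at most a $\delta$ fraction of the challenges have an accepted response. A union bound over the pairs gives soundness error at most $n^2\delta=n^{-\gamma}$. ∎

## 4 The Protocols for Asymmetry and Non-Isomorphism

So far we have used only that passing labelings exist and are few. We now use that their number is close to $U$.

**Theorem 3.**

1. *Asym is in $\mathsf{dAM}[O(\log n)]$.*
2. *Non-isomorphism of two connected spanning subgraphs of the network, each with at most $A$ automorphisms, is in $\mathsf{dAM}[O(\log n+\log A)]$. Soundness holds without the bound on automorphisms.*

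*Proof.* Give all nodes color $0$, and set $P=10^6U^2$. In both protocols the common randomness consists of three independent objects: one unconditioned random filter, a fingerprint function $f$ into $\mathbb Z_P$, and a uniformly random function $\varphi$ on $\mathbb Z_P$. We first show that an accepted response exists with probability at least $0.56$ on yes-instances and at most $0.52$ on no-instances.

**Asymmetry.** Take $A=1$, and let $\varphi$ have range $[U]$. The prover must present a passing labeling $x$ of $G$ with
$$\varphi(f(R(G,x)))=1 .$$
If $Y$ labelings pass, then by Observation 4 they have exactly $Y/|\mathrm{Aut}(G)|$ distinct records.

If $G$ has a nontrivial automorphism, there are at most $Y/2$ such records. By a union bound and Lemma 9, an accepted response exists with probability at most $\mathbb E[Y]/(2U)\le1/2$.

If $G$ is asymmetric, then with probability at least $0.99$ there are at least $0.9U$ such records. Select exactly $0.9U$ of them, as a function of the filter alone. Their fingerprints are distinct except with probability at most $U^2/P<0.01$. When they are distinct, $\varphi$ maps one of them to $1$ with probability at least $1-e^{-0.9}>0.59$. So an accepted response exists with probability at least $0.57$.

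**Non-isomorphism.** Call $(x,y)$ a *matched pair* of $H$ if $x$ and $y$ are passing labelings of $H$ with the same record. For any two proper labelings, define the *joint record*
$$R(H,x,y)=\{(\mathrm{view}_x(v),\mathrm{view}_y(v)):v\in V\}.$$
By Observation 4, $R(H,x,y)=R(H',x',y')$ if and only if a single isomorphism $\sigma:H\to H'$ satisfies both $x=x'\circ\sigma$ and $y=y'\circ\sigma$. Indeed, the first coordinates determine $\sigma$, and the second coordinates then give the condition on $y$.

Let $Q(H)$ be the set of joint records of matched pairs of $H$. If $Y$ labelings of $H$ pass, there are $Y\cdot|\mathrm{Aut}(H)|$ matched pairs, and each joint record arises from exactly $|\mathrm{Aut}(H)|$ of them. Hence $|Q(H)|=Y$. Moreover, $Q(H_1)=Q(H_2)$ if $H_1\cong H_2$, and the two sets are disjoint otherwise.

Let $\varphi$ have range $[2U]$. The prover announces $i\in\{1,2\}$ and presents passing labelings $x,y$ of $H_i$ with
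$$f(R(H_i,x))=f(R(H_i,y))\qquad\text{and}\qquad\varphi(f(R(H_i,x,y)))=1 .$$

Suppose that $H_1\not\cong H_2$. By Lemma 9, $|Q(H_1)\cup Q(H_2)|\ge1.8U$ with probability at least $0.98$. Select $1.8U$ of these joint records, as a function of the filter alone. Their fingerprints are distinct except with probability less than $0.01$. When they are distinct, $\varphi$ maps one of them to $1$ with probability at least $1-e^{-0.9}>0.59$. A matched pair always satisfies the first test, so an accepted response exists with probability at least $0.56$.

Suppose that $H_1\cong H_2$. The two graphs have the same number $Y$ of passing labelings, and these have the same set of records. By Markov's inequality, $Y\le100U$ except with probability $0.01$. In that case, distinct records of passing labelings have distinct fingerprints, except with probability at most $(100U)^2/P=0.01$.

Outside these two exceptional events, every accepted response is a matched pair, so its joint record lies in $Q(H_1)$. The probability that $\varphi\circ f$ maps some element of $Q(H_1)$ to $1$ is at most $\mathbb E[Y]/(2U)\le1/2$. In total, an accepted response exists with probability at most $0.52$.

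**Amplification.** In either protocol, run $K=2000$ copies in parallel with independent common randomness. The prover announces a set of at least $0.54K$ copies and must give an accepted response in each of them. The events that the individual copies have an accepted response are independent. By Hoeffding's inequality, the error on either side is at most $e^{-2K(0.02)^2}<1/4$.

By Section 2.4, the certificates have $O(\log(nA))$ bits. Lemma 13 with $\eta=1/12$ completes the proof. ∎

## 5 A Lower Bound

The sizes in Theorem 2 and in Item 1 of Theorem 3 are optimal. The proof uses the standard simulation of an Arthur–Merlin protocol by an exponentially longer one-way protocol.

**Theorem 4.** *Every dAM protocol for Sym or for Asym has size $\Omega(\log n)$, even on trees. This holds even with unlimited private and shared randomness and certificates of unlimited length, provided that the size bounds the length of the messages between neighbors.*

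*Proof.* In the Index problem, Alice holds $z\in\{0,1\}^t$, Bob holds $i\in[t]$, and Bob must output $z_i$ after one message from Alice. With public coins and error $1/3$, this requires $\Omega(t)$ bits [KNR99].

For large $n$, let $t=\Theta(\sqrt n)$ be the largest integer with $(t+1)(2t+4)\le n-2$. For $j\in[2t]$, let $B_j$ be the path $a_0,\dots,a_{2t+2}$, rooted at $a_0$, with one extra leaf attached to $a_j$. As rooted trees, the $B_j$ are pairwise non-isomorphic and have no nontrivial automorphisms.

Alice builds a hub and joins it to the roots of $B_{2j-z_j}$ for $j\in[t]$. Bob builds $B_{2i-1}$ on a fixed set of identifiers, with a fixed root that is also joined to the hub. The remaining nodes belong to Alice and form a nonempty path hanging from the hub.

The hub is the only node of degree greater than three, so every automorphism fixes it. The tree therefore has a nontrivial automorphism exactly when two branches at the hub are isomorphic, that is, when $z_i=1$.

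Consider a protocol whose messages have at most $b$ bits. Alice and Bob draw all its randomness from their public coins. Only one edge joins their parts. For every possible pair of messages on this edge, Alice tells Bob whether her nodes have certificates that are consistent with the pair and make all of them accept. This takes at most $2^{2b+2}$ bits.

Bob can now determine whether an accepted response exists for the whole network, and so he learns $z_i$ with probability at least $2/3$. Thus $2^{2b+2}=\Omega(\sqrt n)$, and $b\ge\frac14\log_2n-O(1)$. ∎

## 6 Conclusions

We have shown that the two-message complexity of both Sym and Asym is $\Theta(\log n)$. The same upper bound holds for isomorphism and non-isomorphism of connected communication graphs with polynomially many automorphisms.

Two questions remain. The first is whether the term $\log A$ can be removed for isomorphism and non-isomorphism. The second concerns local computation, which the model does not charge for. Our nodes find the list in Lemma 13 by exhaustive search, and we do not know whether the same proof size is possible with a uniform polynomial-time verifier.

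## A Probabilistic Preliminaries

**Theorem 5 (Hoeffding's inequality).** *Let $\bar X$ be the average of $M$ independent random variables with values in $[0,1]$ and common mean $p$. For every $\eta>0$, each of the events $\bar X\ge p+\eta$ and $\bar X\le p-\eta$ has probability at most $e^{-2\eta^2M}$.*
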